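\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
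\newcommand{\tA}{\widetilde{A}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{One functional model for all boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A45, 47B25, 47F05, 35J25}
\keywords{Functional model; Extensions of symmetric operators; Dirichlet-to-Neumann map; Mixed boundary conditions; Spectrum}

\begin{abstract}
We show that the functional model built from the Dirichlet-to-Neumann map of a boundary-value problem represents every closed operator between the minimal and the maximal ones. This removes all restrictions on the boundary condition and on the Dirichlet-to-Neumann map from the model theorem of Cherednichenko, Kiselev and Silva. The whole spectrum, including its real part, is described by an analytic symbol. For the Laplacian in a smooth bounded domain, the symbol of a realisation with domain in $H^s,$ $0\le s\le3/2,$ grows at most like $|z|^{3/4-s/2},$ uniformly up to the real axis. This exponent is optimal in every such domain.
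\end{abstract}
\maketitle

\section{Introduction}

A differential expression gives rise to as many operators as there are boundary conditions. Since the work of Vishik \cite{Vishik} and Grubb \cite{Grubb} it has been known how to list all closed realisations of an elliptic expression by means of boundary data. The theory of boundary triples and their generalisations \cite{DM,DHMS,BM,BHS,Ryzh_spec} has put this on an abstract footing, with the Dirichlet-to-Neumann map as its main analytic object. It is natural to ask for a single function space, determined by this map, in which all the realisations act by one formula.

Such a space is suggested by the functional model of Sz.-Nagy and Foias \cite{SNF}, in the symmetric form due to Pavlov \cite{Pavlov}. Naboko \cite{Naboko} found that the model space of one dissipative operator carries explicit resolvent formulae for a whole family of additive perturbations, dissipative or not. Ryzhov \cite{Ryzh_ext} did the same for almost solvable extensions of symmetric operators.

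For boundary-value problems (BVP) for partial differential equations, the corresponding result is due to Cherednichenko, Kiselev and Silva \cite[Theorem 6.2]{CKS}; see also the survey \cite{survey}. Their model is built on the Cayley transform $S$ of the Dirichlet-to-Neumann map. It covers conditions $\alpha\Gamma_0u+\beta\Gamma_1u=0$ on the Dirichlet and Neumann traces with $\beta^{-1}$ and $\beta^{-1}\alpha$ bounded, and the Dirichlet-to-Neumann map is assumed to have discrete spectrum. This leaves out the Dirichlet, mixed and oblique derivative problems, unbounded Robin coefficients, and the Kre\u\i n--von Neumann extension.

Several other constructions are close to ours. Explicit models exist for every closed operator with non-empty resolvent set \cite{Ryzh_closed} and for every maximal dissipative operator \cite{BMNW1,BMNW2}. There the characteristic function, and with it the model space, changes with the operator. A one-dimensional problem with the spectral parameter in the boundary condition is treated in \cite{CEN}. The reproducing kernel models of \cite{DM,BHS_model,BKS} describe the vectors whose traces belong to the boundary space. For an ordinary boundary triple these exhaust the maximal domain, but for the classical traces in $L^2(\partial\Omega)$ they do not.

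In the present paper we prove that the model of \cite{CKS}, with the same function $S$ and the same unitary map $\Phi,$ represents \emph{all} closed extensions $T$ lying between the minimal and the maximal operators. We close the set of constant vector functions in a weighted version of the model space, and call the limits generalised constants. Each $T$ is then multiplication by the independent variable $k$ modulo a space $\fX$ of generalised constants, and
\[
\Phi(T-z)^{-1}\Phi^*\fg=\frac{\fg-\Theta(z)^{-1}\fg[z]}{k-z},
\]
where $\fg[z]$ is the value at $z$ of an analytic function attached to $\fg,$ and the symbol $\Theta(z)$ is this evaluation restricted to $\fX.$ No other operator has a resolvent of this form. The symbol determines the entire spectrum of $T,$ real points included, with no compactness assumptions.

In \cite{Naboko,Ryzh_ext,CKS} the symbol is a bounded analytic function, and one would like to keep this property for all boundary conditions. We show that this is impossible, and determine the exact loss for the Laplacian in a smooth bounded domain. There $(z\pm\I)^{-3/4}\Theta(z)$ is bounded in $\CC_\pm$ for every boundary condition. The exponent drops to $3/4-s/2$ if $\dom(T)\subset H^s,$ and none of these exponents can be lowered.

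The paper is organised as follows. Section \ref{sec:systems} introduces a setting that contains the one of \cite{CKS} and also admits rough domains and complex coefficients. Section \ref{sec:model} gives a short construction of the model in this setting, and Section \ref{sec:traces} identifies the traces of the maximal operator with generalised constants. The main results, Theorems \ref{thm:main} and \ref{thm:real}, are proved in Section \ref{sec:main}. In Section \ref{sec:regular} we find exactly when the formulae of \cite{CKS} hold in their original form. Section \ref{sec:growth} contains the sharp estimate for the Laplacian, Theorem \ref{thm:growth}.

\section{Conservative boundary systems for BVP}\label{sec:systems}

Let $\cH$ and $\cE$ be separable Hilbert spaces, with inner products linear in the first argument. We identify operators with their graphs and allow linear relations, since the minimal operator need not be densely defined. The following notion is the Cayley transform of a unitary boundary relation \cite{DHMS}; {\it cf.} also \cite{MS}.

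\begin{definition}
A linear set $\cV\subset\cH^2\oplus\cE^2$ is a \emph{conservative boundary system} if
\begin{equation}\label{green}
\ip{f}{v}-\ip{u}{g}=\I\ip{a_+}{b_+}-\I\ip{a_-}{b_-}\qquad\forall\,(u,f,a_+,a_-),\,(v,g,b_+,b_-)\in\cV,
\end{equation}
and if the map
\[
J_z:\cV\ni(u,f,a_+,a_-)\mapsto(f-zu,a_\pm)\in\cH\oplus\cE,\qquad z\in\CC_\pm,
\]
is onto for at least one $z$ in each half-plane.
\end{definition}

\begin{lemma}
The set $\cV$ is closed, and $J_z$ is an isomorphism for every non-real $z.$
\end{lemma}
\begin{proof}
By \eqref{green}, for $z\in\CC_\pm$ one has
$2|\im z|\,\|u\|^2+\|a_\mp\|^2=\|a_\pm\|^2\mp2\im\ip{f-zu}{u}.$
Hence every $J_z$ is bounded below. Since one of them is onto, $\cV$ is complete. The codimension of the range is constant along a norm-continuous family of operators that are bounded below, so it vanishes in both half-planes.
\end{proof}

For $z\in\CC_\pm$ and $e\in\cE,$ take the element of $\cV$ with $f=zu,$ $a_\pm=e,$ and put
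\[
G(z)e:=u,\qquad S(z)e:=a_\mp.
\]
Like $J_z^{-1},$ these are analytic functions on $\CC\setminus\RR$ whose values are bounded operators. Let $A_\cV$ be the set of all pairs $(u,f)$ occurring in $\cV.$ Its restrictions defined by $a_\pm=0$ are denoted by $L_\pm,$ and the one defined by $a_+=a_-=0$ by $\tA.$ Thus $\CC_\pm\subset\rho(L_\pm).$ Since $L_+\subset L_-^*$ by \eqref{green}, it follows that $L_+=L_-^*.$

\begin{lemma}\label{lem:basic}
For non-real $z$ one has $S(\bar z)=S(z)^*,$
\begin{equation}\label{defect}
I-S(z)S(z)^*=2|\im z|\,G(\bar z)^*G(\bar z),
\end{equation}
and, for all $(u,f,a_+,a_-)\in\cV,$
\begin{equation}\label{key}
G(\bar z)^*(f-zu)=\begin{cases}\I\,(a_+-S(z)a_-),&z\in\CC_-,\\ \I\,(S(z)a_+-a_-),&z\in\CC_+.\end{cases}
\end{equation}
The relation $\tA$ is closed and symmetric, $\tA^*=\overline{A_\cV},$ and $\cN_z:=\ker(\tA^*-z)=\overline{\ran G(z)}.$
\end{lemma}
\begin{proof}
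Taking $v=G(\bar z)e,$ $g=\bar zv$ in \eqref{green} gives \eqref{key} with $S(\bar z)^*$ in place of $S(z).$ The choice $u=G(z)e,$ $f=zu$ then shows that $S(\bar z)^*=S(z),$ and the choice $u=G(\bar z)e,$ $f=\bar zu$ yields \eqref{defect}.

Clearly $\tA\subset A_\cV^*.$ If $(v,g)\in A_\cV^*\subset L_-^*=L_+,$ then $(v,g,0,b_-)\in\cV$ for some $b_-.$ As $a_-$ in \eqref{green} is arbitrary, $b_-=0.$ Thus $\tA=A_\cV^*.$ Finally, applying \eqref{key} to $J_z^{-1}(h,0)$ shows that $h\in\ran(\tA-z)$ if and only if $G(\bar z)^*h=0.$
\end{proof}

In particular, $S(z)$ is a contraction. We write $D(z):=(I-S(z)S(z)^*)^{1/2}.$

\begin{example}[Ryzhov triples \cite{Ryzh_spec,CKS}]\label{ex:ryzhov}
Let $A_0$ be self-adjoint in $\cH$ with $0\in\rho(A_0),$ let $\Pi:\cE\to\cH$ be bounded and injective with $\ran\Pi\cap\dom(A_0)=\{0\},$ and let $\Lambda$ be any self-adjoint operator in $\cE.$ For $u=A_0^{-1}f+\Pi\phi$ with $\phi\in\dom(\Lambda),$ put
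\[
\Gamma_0u=\phi,\qquad\Gamma_1u=\Pi^*f+\Lambda\phi,\qquad a_\pm=(\Gamma_1u\pm\I\Gamma_0u)/\sqrt2.
\]
Then \eqref{green} is Green's identity. Set $\gamma(z)=(I-zA_0^{-1})^{-1}\Pi$ and $M(z)=\Lambda+z\Pi^*\gamma(z).$ For $z\in\CC_\pm$ the operator $M(z)\pm\I$ is boundedly invertible, because $M(z)-\Lambda$ is bounded and $\pm\im(M(z)-\Lambda)\ge0.$ A preimage of $(h,e)$ under $J_z$ is given by
\[
u=(A_0-z)^{-1}h+\gamma(z)(M(z)\pm\I)^{-1}\bigl(\sqrt2\,e-\gamma(\bar z)^*h\bigr).
\]
We obtain a conservative boundary system with
\[
G(z)=\sqrt2\,\gamma(z)(M(z)\pm\I)^{-1},\qquad S(z)=(M(z)\mp\I)(M(z)\pm\I)^{-1},\qquad z\in\CC_\pm.
\]
Here $L_-,$ $\tA$ and $S|_{\CC_+}$ are the objects called $L,$ $\tA$ and $S$ in \cite{CKS}.
\end{example}

\begin{example}[Forms]\label{ex:forms}
Let $V$ be a Hilbert space embedded densely and continuously in $\cH,$ and let $\Gamma_0:V\to\cE$ be bounded. Let $\mathfrak a$ be a bounded Hermitian form on $V$ that is \emph{elliptic}, {\it i.e.} $\re\mathfrak a(u,u)+\omega\|u\|^2\ge\delta\|u\|_V^2$ for some $\omega,\delta>0.$ Consider all $(u,f,\psi)\in V\times\cH\times\cE$ with
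\begin{equation}\label{weak}
\ip{f}{v}=\mathfrak a(u,v)+\ip{\psi}{\Gamma_0v}\qquad\forall v\in V,
\end{equation}
and put $a_\pm=(\psi\pm\I\Gamma_0u)/\sqrt2.$ The identity \eqref{green} is immediate, and $J_z$ is onto for $\re z\le-\omega$ by the Lax--Milgram lemma.
\end{example}

By an \emph{extension} we mean a relation $T$ with $\tA\subset T\subset\tA^*.$ Recall \cite[Section 3.4]{BHS} that the closed span $\cH_1$ of the spaces $\cN_z,$ $z\notin\RR,$ reduces $\tA,$ and that the part of $\tA$ in $\cH_1^\perp$ is self-adjoint. This part splits off from $\cV$ and is a common orthogonal summand of all extensions. Without loss of generality, we therefore assume from now on that $\tA$ is simple, {\it i.e.} $\cH_1=\cH.$

\section{The two-component model}\label{sec:model}

On the real line we write $S=S(k+\I0),$ so that $S^*=S(k-\I0)$ almost everywhere. Let $\fH_k$ be the Hilbert space obtained from $\cE^2,$ by factorisation and completion, using the inner product
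\[
\ip{\fc}{\fc'}_k:=\left\langle\begin{pmatrix}I&S^*\\S&I\end{pmatrix}\fc,\fc'\right\rangle.
\]
Pavlov's space and its weighted version are
\[
\fH:=\int_\RR^\oplus\fH_k\,dk,\qquad\fH_{-1}:=\int_\RR^\oplus\fH_k\,\frac{dk}{1+k^2}.
\]
For $\fg=\binom{\widetilde g}{g}$ put $\fg_-:=\widetilde g+S^*g$ and $\fg_+:=S\widetilde g+g.$ Since $\|\fg_\pm(k)\|\le\|\fg(k)\|_k,$ these $\cE$-valued functions are defined for all $\fg\in\fH_{-1},$ and together they determine $\fg.$ Denoting by $H^2_\pm$ the $\cE$-valued Hardy spaces in $\CC_\pm,$ consider the closed subspaces
\[
K:=\{\fg\in\fH:\fg_\pm\in H^2_\pm\}=\fH\ominus\binom{H^2_+}{H^2_-},\qquad
K_{-1}:=\{\fg\in\fH_{-1}:\fg_\pm\in(k\pm\I)H^2_\pm\}.
\]
For $\fg\in K_{-1}$ and $z\in\CC_\pm,$ let $\fg[z]$ be the value at $z$ of the analytic continuation of $\fg_\pm.$ These evaluations are continuous and determine $\fg.$ The space $K_{-1}$ contains $K,$ $kK$ and all constant functions $\fc=\binom{\widetilde c}{c}\in\cE^2,$ for which
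\begin{equation}\label{eval}
\fc[z]=\widetilde c+S(z)c,\quad z\in\CC_-,\qquad\qquad\fc[z]=S(z)\widetilde c+c,\quad z\in\CC_+.
\end{equation}
The pairs $\fc\in\cE^2$ with $\fc[w]=0$ form the range of the operator $\fn_w$ given by
\[
\fn_we:=\frac{\I}{\sqrt{2\pi}}\binom{S(w)e}{-e},\quad w\in\CC_-,\qquad\qquad\fn_we:=\frac{\I}{\sqrt{2\pi}}\binom{e}{-S(w)e},\quad w\in\CC_+.
\]

\begin{lemma}\label{lem:division}
Let $\fg\in K_{-1}$ and $z\notin\RR.$ Then $\fg/(k-z)\in K$ if and only if $\fg[z]=0.$ The orthogonal projection $P_K$ onto $K$ satisfies
\begin{equation}\label{PK}
P_K\frac{\fg}{k-z}=\frac{\fg-\fc}{k-z},\qquad\text{where }\ \fc=\binom{\fg[z]}{0}\ \text{ if }z\in\CC_-,\quad\fc=\binom{0}{\fg[z]}\ \text{ if }z\in\CC_+.
\end{equation}
\end{lemma}
\begin{proof}
Let $z\in\CC_\pm.$ Then $\fg/(k-z)\in\fH$ and $\fg_\mp/(k-z)\in H^2_\mp,$ while $\fg_\pm/(k-z)\in H^2_\pm$ exactly when $\fg_\pm(z)=0.$ This proves the first claim. In \eqref{PK} one has $(\fg-\fc)[z]=0$ and $\fc/(k-z)\perp K.$
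\end{proof}

The next lemma is a version of the known identification of the Pavlov and de Branges--Rovnyak models \cite{NV}. In Example \ref{ex:ryzhov}, it produces the restriction to $\cH$ of the map $\Phi$ of \cite[Lemma 4.2]{CKS}.

\begin{lemma}
There is a unitary operator $\Phi:\cH\to K$ such that, for non-real $w$ and $z,$
\begin{equation}\label{Phi}
\Phi G(w)e=\frac{\fn_we}{w-k},\qquad(\Phi h)[z]=\frac1{\sqrt{2\pi}}\,G(\bar z)^*h.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:division}, $\mathfrak k_we:=\fn_we/(w-k)$ belongs to $K.$ The Cauchy formula for $H^2_\pm$ gives
\begin{equation}\label{repr}
\ip{\fg}{\mathfrak k_we}_{\fH}=\sqrt{2\pi}\,\ip{\fg[\bar w]}{e},\qquad\fg\in K,
\end{equation}
so the vectors $\mathfrak k_we$ are total in $K.$ For $u=G(w)e,$ $f=wu,$ the identity \eqref{key} reads
$(w-z)G(\bar z)^*G(w)e=\sqrt{2\pi}\,(\fn_we)[z].$
Together with \eqref{repr}, this yields
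$\ip{\mathfrak k_we}{\mathfrak k_{\bar z}e'}_\fH=\ip{G(w)e}{G(\bar z)e'}$
for $z\ne w,$ and for $z=w$ by continuity. The vectors $G(w)e$ are total in $\cH,$ so the first formula in \eqref{Phi} defines a unitary operator. The second follows from \eqref{repr}.
\end{proof}

By \eqref{defect} and the polar decomposition of $G(\bar z),$
\begin{equation}\label{polar}
(\Phi h)[z]=(4\pi|\im z|)^{-1/2}D(z)W_zh,
\end{equation}
where $W_z$ is a partial isometry with initial space $\cN_{\bar z}$ and final space $(\ker D(z))^\perp.$ In particular,
\begin{equation}\label{range}
\{\fg[z]:\fg\in K\}=\ran D(z).
\end{equation}

\section{Boundary traces as generalised constants}\label{sec:traces}

\begin{definition}
The space $\fC\subset K_{-1}$ of \emph{generalised constants} is the closure in $\fH_{-1}$ of the set of constant functions. The \emph{trace map} is the bounded operator
\[
\tau:\cH^2\to K_{-1},\qquad\tau(u,f):=\Phi f-k\Phi u.
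\]
\end{definition}

It follows from \eqref{Phi} that
\begin{equation}\label{tau}
\tau(u,f)[z]=\bigl(\Phi(f-zu)\bigr)[z]=(2\pi)^{-1/2}G(\bar z)^*(f-zu).
\end{equation}
Part (i) of the next statement has counterparts in \cite{BHS_model,BKS}. Parts (ii) and (iii) carry out inside the model the extension of traces by continuity that is familiar from \cite{LM,Grubb,BM}. Below, $D(z)^{-1}$ is the inverse of the restriction of $D(z)$ to $(\ker D(z))^\perp.$

\begin{proposition}\label{prop:trace}
{\rm(i)} One has $(u,f,a_+,a_-)\in\cV$ if and only if $\tau(u,f)=\frac{\I}{\sqrt{2\pi}}\binom{a_+}{-a_-}.$ In particular, $\ker\tau=\tA.$

{\rm(ii)} One has $(u,f)\in\tA^*$ if and only if $\tau(u,f)\in\fC.$

{\rm(iii)} The set $\fB:=\{\fc\in\fC:\fc[z]\in\ran D(z)\}$ is independent of $z\notin\RR$ and equals $\tau(\tA^*).$ With the norm
\[
\|\fc\|_\fB^2:=2\pi\bigl\|D(\I)^{-1}\fc[\I]\bigr\|^2+2\pi\bigl\|D(-\I)^{-1}\fc[-\I]\bigr\|^2
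\]
it is a Hilbert space, and $\tau$ induces a unitary map of $\tA^*/\tA$ onto $\fB.$
\end{proposition}
\begin{proof}
(i) For an element of $\cV$ both sides have the same evaluations, by \eqref{key}, \eqref{eval} and \eqref{tau}. Conversely, suppose that a quadruple satisfies the stated equality, and fix $z\in\CC_-.$ Subtracting $J_z^{-1}(f-zu,a_-),$ we may assume that $f=zu$ and $a_-=0.$ Evaluation at $z$ gives $a_+=0.$ Then $(z-k)\Phi u=0,$ so $u=0.$

(ii) The inclusion $\tau(\tA^*)\subset\fC$ follows from (i) and $\tA^*=\overline{A_\cV}.$ For the converse, let $(v,g)\in\tA$ and $\mathfrak v=\Phi v.$ Then $k\mathfrak v=\Phi g\in K,$ so the functional
\[
\ell(\fc):=\int_\RR\ip{\fc(k)}{\mathfrak v(k)}_k\,dk
\]
is continuous on $\fH_{-1}.$ The functions $\mathfrak v_\pm\in(k\pm\I)^{-1}H^2_\pm$ are integrable and have zero integrals. Hence $\ell$ vanishes on constants, and so on $\fC.$ If $\tau(u,f)\in\fC,$ we get $\ip fv-\ip ug=\ell(\tau(u,f))=0,$ {\it i.e.} $(u,f)\in\tA^*.$

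(iii) Fix $z\notin\RR.$ By (ii), \eqref{tau} and \eqref{range}, $\tau(\tA^*)\subset\fB.$ Given $\fc\in\fB,$ choose $h$ with $(\Phi h)[z]=\fc[z].$ By Lemma \ref{lem:division}, $(\Phi h-\fc)/(k-z)=\Phi u$ for some $u\in\cH.$ Then $\tau(u,h+zu)=\fc,$ and $(u,h+zu)\in\tA^*$ by (ii).

Finally, von Neumann's formula \cite[Section 1.7]{BHS} decomposes $(u,f)\in\tA^*$ orthogonally into an element of $\tA$ and two pairs $(n_\pm,\pm\I n_\pm),$ $n_\pm\in\cN_{\pm\I}.$ By \eqref{tau} and \eqref{polar},
\[
4\pi\bigl\|D(\mp\I)^{-1}\tau(u,f)[\mp\I]\bigr\|^2=\|2n_\pm\|^2.
\]
Thus $\|\tau(u,f)\|_\fB^2=2\|n_+\|^2+2\|n_-\|^2,$ which is the square of the quotient norm.
\end{proof}

\begin{remark}
The proof gives coordinates on $\fB$ in terms of $S$ alone: $\fB$ is the completion of the set of constants $\fn_{\I}p+\fn_{-\I}q$ in the norm $(\|D(-\I)p\|^2+\|D(\I)q\|^2)^{1/2}.$ For a Ryzhov triple, \eqref{tau} becomes
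\begin{equation}\label{explicit}
\tau(u,f)[z]=\pi^{-1/2}(M(z)\pm\I)^{-1}\bigl(\Gamma_1u-M(z)\Gamma_0u\bigr),\qquad z\in\CC_\pm.
\end{equation}
The last bracket equals $\gamma(\bar z)^*(f-zu).$ It therefore extends continuously to $\tA^*,$ although in general its two terms do not.
\end{remark}

\section{Functional model for arbitrary closed extensions}\label{sec:main}

The \emph{symbol} of a closed subspace $\fX\subset\fB$ is the analytic operator function
\[
\Theta(z):\fX\to\cE,\qquad\Theta(z)\fc:=\fc[z],\qquad z\in\CC\setminus\RR.
\]

\begin{theorem}\label{thm:main}
Let $\cV$ be any conservative boundary system with simple $\tA.$

{\rm(i)} The formula
\[
T=\{(u,f)\in\cH^2:\ \Phi f-k\Phi u\in\fX\}
\]
defines a bijection between the closed subspaces $\fX\subset\fB$ and all closed extensions $T.$

{\rm(ii)} For non-real $z,$
\[
\Phi\ker(T-z)=(k-z)^{-1}\ker\Theta(z),\qquad\Phi\ran(T-z)=\{\fg\in K:\fg[z]\in\ran\Theta(z)\}.
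\]
One has $z\in\rho(T)$ if and only if $\Theta(z)$ maps $\fX$ bijectively onto $\ran D(z),$ and then
\begin{equation}\label{main}
\Phi(T-z)^{-1}\Phi^*\fg=\frac{\fg-\Theta(z)^{-1}\fg[z]}{k-z},\qquad\fg\in K.
\end{equation}

{\rm(iii)} The $\fX$-valued function $\Theta(z)^{-1}\fg[z]$ continues analytically to the real points of $\rho(T),$ and \eqref{main} holds there as well.

{\rm(iv)} Conversely, let $T$ be any relation in $\cH$ such that, for one non-real $z\in\rho(T)$ and some linear map $Z:\ran D(z)\to\fC,$
\[
\Phi(T-z)^{-1}\Phi^*\fg=P_K\frac{\fg-Z\fg[z]}{k-z},\qquad\fg\in K.
\]
Then $\tA\subset T\subset\tA^*.$
\end{theorem}
\begin{proof}
Part (i) follows from Proposition \ref{prop:trace}.

Fix $z\in\CC$ and $h\in\cH,$ and put $\fg=\Phi h.$ The formula $\fc=\tau(u,f)=\fg-(k-z)\Phi u$ gives a bijection between the pairs $(u,f)\in T$ with $f-zu=h$ and the elements $\fc\in\fX$ with $(\fg-\fc)/(k-z)\in K.$ For non-real $z,$ Lemma \ref{lem:division} turns the last condition into $\Theta(z)\fc=\fg[z].$ In view of \eqref{range} and the closed graph theorem, this proves (ii).

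For $z\in\rho(T)$ write $R(z)=(T-z)^{-1}.$ The element $\fc$ above is then
\begin{equation}\label{Y}
Y(z)h:=\tau\bigl(R(z)h,\,h+zR(z)h\bigr),
\end{equation}
which is analytic on all of $\rho(T).$ This proves (iii).

In the situation of (iv), let $(u,f)\in T$ and $\fg=\Phi(f-zu).$ By \eqref{PK}, $\tau(u,f)=\fg-(k-z)\Phi u\in\fC,$ so $T\subset\tA^*.$ If instead $(u,f)\in\tA,$ then $\fg=(k-z)\Phi u$ and $\fg[z]=0.$ Hence $(T-z)^{-1}(f-zu)=u,$ so $\tA\subset T.$
\end{proof}

\begin{remark}
In Example \ref{ex:ryzhov} the theorem needs no assumption on $\Lambda,$ and the symbol is given by \eqref{explicit}. It covers all operators $A_{\alpha\beta}$ of \cite{Ryzh_spec,CKS}, whether or not $\beta$ is invertible. They are defined by
\[
(A_{\alpha\beta}-z)^{-1}=(A_0-z)^{-1}+\gamma(z)Q(z)\gamma(\bar z)^*,\qquad Q(z)=-\bigl(\overline{\alpha+\beta M(z)}\bigr)^{-1}\beta,
\]
at the points where the last inverse is bounded. For such $z\in\CC_\pm,$ Proposition \ref{prop:trace}\,(i) gives
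\[
\Theta(z)^{-1}e=\frac{\I}{2\sqrt\pi}\binom{\eta+(M(z)+\I)\phi}{-\eta-(M(z)-\I)\phi},\qquad\eta=\sqrt\pi\,(M(z)\pm\I)e,\quad\phi=Q(z)\eta.
\]
If $\phi\notin\dom(\Lambda),$ one approximates $\phi$ in $\cE$ by elements of $\dom(\Lambda).$ The constants then converge in $\fB,$ by the continuity of $\gamma(z)$ and $\tau.$
\end{remark}

\begin{remark}
Every generalised resolvent of $\tA$ has the form $(T(z)-z)^{-1}$ with closed extensions $T(z),$ see \cite{Straus,BHS}. Thus \eqref{main}, with $\fX$ depending on $z,$ also represents all of these; {\it cf.} \cite{CEN}.
\end{remark}

We now turn to the real spectrum. For the dissipative operator itself, it is described in terms of $S$ by a theorem of Sz.-Nagy and Foias \cite[Section VI.4]{SNF}. The following criterion applies to every closed extension, and does not presuppose any analytic continuation across the real axis.

\begin{theorem}\label{thm:real}
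Let $T$ be a closed extension with symbol $\Theta.$ A real number $\lambda$ belongs to $\rho(T)$ if and only if there are a disc $\mathcal O$ centred at $\lambda$ and a constant $C$ such that, for all $z\in\mathcal O\setminus\RR,$ the map $\Theta(z):\fX\to\ran D(z)$ is bijective and
\begin{equation}\label{criterion}
\bigl\|\Theta(z)^{-1}D(z)\bigr\|_{\cE\to\fX}\le C|\im z|^{1/2}.
\end{equation}
\end{theorem}
\begin{proof}
For non-real $z\in\rho(T),$ the operator \eqref{Y} is $Y(z)h=\Theta(z)^{-1}(\Phi h)[z].$ By \eqref{polar}, the estimate \eqref{criterion} says exactly that $Y$ is bounded on $\mathcal O\setminus\RR.$ Necessity follows, since $Y$ is analytic on $\rho(T).$

Conversely, suppose that $\mathcal O\setminus\RR\subset\rho(T)$ and that $Y$ is bounded there. For $(u,f)\in\tA^*,$ the number $\im\ip fu$ does not change when an element of $\tA$ is added to $(u,f).$ Hence $2|\im\ip fu|\le\|\tau(u,f)\|_\fB^2.$ For $u=R(z)h,$ $f=h+zu$ this gives
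\begin{equation}\label{energy}
|\im z|\,\|R(z)h\|^2\le C\|h\|^2+|\ip{h}{R(z)h}|,\qquad z\in\mathcal O\setminus\RR,
\end{equation}
and in particular $\|R(z)\|\le C/|\im z|.$ Furthermore, by \eqref{Phi} and \eqref{main},
\begin{equation}\label{matrix}
\ip{R(z)h}{G(\bar w)e}=\frac{\sqrt{2\pi}}{w-z}\,\bigl\langle(\Phi h-Y(z)h)[w],e\bigr\rangle,\qquad w\notin\RR,\ w\ne z.
\end{equation}

Let $z=t+\I\varepsilon$ with $t\in\mathcal O\cap\RR$ fixed and $\varepsilon\searrow0.$ The right-hand side of \eqref{matrix} stays bounded, the vectors $G(\bar w)e$ are total, and $\varepsilon R(z)h$ is bounded. Therefore $\varepsilon R(z)h\to0$ weakly. Multiplying \eqref{energy} by $\varepsilon,$ we see that the convergence is strong. The resolvent identity now yields
\[
Y(z)h-Y(\bar z)h=2\I\varepsilon\,Y(\bar z)R(z)h\to0.
\]

Let $v$ be a finite linear combination of the vectors $G(\bar w)e,$ and put $F(z)=\ip{R(z)h}{v}.$ By \eqref{matrix}, $F$ is bounded near $\mathcal O\cap\RR,$ and $F(t+\I\varepsilon)-F(t-\I\varepsilon)\to0$ for every $t\in\mathcal O\cap\RR.$ Dominated convergence shows that $\bar\partial F=0$ in the sense of distributions. Thus $F$ is analytic in $\mathcal O.$

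Take $r$ smaller than the radius of $\mathcal O.$ On the circle $|z-\lambda|=r$ one has $|(z-\lambda)^2-r^2|=2r|\im z|.$ By the maximum principle,
\[
\bigl|(z-\lambda)^2-r^2\bigr|\,|F(z)|\le2rC\|h\|\,\|v\|,\qquad|z-\lambda|\le r.
\]
As the vectors $v$ are dense, $\|R(\lambda+\I\varepsilon)\|$ is bounded for small $\varepsilon>0.$ The Neumann series then shows that $\lambda\in\rho(T).$
\end{proof}

\section{Boundary conditions with boundedly invertible symbols}\label{sec:regular}

Let $\chi^\pm$ be bounded operators in $\cE,$ and write $\chi x:=\binom{\chi^-x}{\chi^+x}.$ Denote by $T_\chi$ the restriction of $A_\cV$ defined by the boundary condition $\binom{a_+}{-a_-}\in\ran\chi,$ and put
\[
\Theta_\chi(z):=S(z)\chi^\mp+\chi^\pm,\qquad z\in\CC_\pm,
\]
so that $\Theta_\chi(z)x=(\chi x)[z].$ We call $\chi$ \emph{regular} if $\Theta_\chi(z)$ is a bijection of $\cE$ for at least one non-real $z.$ The passage from one point to all points in the next theorem is analogous to a result of \cite{CFP} on Kre\u\i n's $Q$-functions.

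\begin{theorem}\label{thm:regular}
{\rm(i)} If $\chi$ is regular, then $T_\chi$ is closed, and a non-real $z$ belongs to $\rho(T_\chi)$ if and only if $\Theta_\chi(z)$ is a bijection of $\cE.$ For such $z\in\CC_-$ and $z\in\CC_+,$ respectively, $\Phi(T_\chi-z)^{-1}\Phi^*$ maps $\fg=\binom{\widetilde g}{g}\in K$ to
\begin{equation}\label{naboko}
P_K\frac1{k-z}\binom{\widetilde g}{g-\chi^+\Theta_\chi(z)^{-1}\fg[z]},\qquad\quad
P_K\frac1{k-z}\binom{\widetilde g-\chi^-\Theta_\chi(z)^{-1}\fg[z]}{g}.
\end{equation}

{\rm(ii)} Let $T$ be an extension and $z\in\rho(T)\cap\CC_\pm.$ Then $T=T_\chi$ for a regular $\chi$ if and only if
$(T-z)^{-1}-(L_\pm-z)^{-1}=G(z)ZG(\bar z)^*$
for a bounded operator $Z$ in $\cE.$
\end{theorem}
\begin{proof}
Let $z\in\CC_\pm.$ The elements of $\cV$ with $f-zu=h$ are given by $u=(L_\pm-z)^{-1}h+G(z)a_\pm,$ where $a_\pm$ is arbitrary and $a_\mp$ is determined by \eqref{key}. They satisfy $\binom{a_+}{-a_-}=\chi x$ if and only if $a_\pm=\pm\chi^\mp x$ and $\I\Theta_\chi(z)x=G(\bar z)^*h.$ Thus, whenever $\Theta_\chi(z)$ is bijective,
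\begin{equation}\label{krein}
(T_\chi-z)^{-1}=(L_\pm-z)^{-1}\mp\I\,G(z)\chi^\mp\Theta_\chi(z)^{-1}G(\bar z)^*.
\end{equation}
In that case $T_\chi$ is closed and $z\in\rho(T_\chi).$ By Proposition \ref{prop:trace}, $T_\chi$ corresponds to $\fX=\fB\cap\ran\chi.$

Suppose that $\Theta_\chi(w)$ is bijective and $z\in\rho(T_\chi)\setminus\RR.$ If $\Theta_\chi(z)x=0,$ then $\chi x\in\fB$ by Proposition \ref{prop:trace}\,(iii), and so $\chi x\in\ker\Theta(z)=\{0\}.$ Evaluating at $w,$ we get $x=0.$ Next, given $e\in\cE,$ choose a constant $\fc$ with $\fc[z]=e,$ and put $x_0=\Theta_\chi(w)^{-1}\fc[w].$ Then $(\fc-\chi x_0)[w]=0,$ so $\fc-\chi x_0\in\fB.$ Consequently
\[
e-\Theta_\chi(z)x_0\in\ran D(z)=\ran\Theta(z)\subset\ran\Theta_\chi(z).
\]
Hence $\Theta_\chi(z)$ is bijective, and $\Theta(z)^{-1}=\chi\Theta_\chi(z)^{-1}$ on $\ran D(z).$ To obtain \eqref{naboko}, apply $P_K$ to \eqref{main} and omit the term lying in $\binom{H^2_+}{H^2_-}.$

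Necessity in (ii) follows from (i) and \eqref{krein}. For sufficiency, put $\chi^\mp=\pm\I Z$ and $\chi^\pm=I-S(z)\chi^\mp.$ Then $\Theta_\chi(z)=I,$ and \eqref{krein} shows that $T=T_\chi.$
\end{proof}

\begin{remark}
For a Ryzhov triple and $\chi^\pm=(2\I)^{-1}(\I\pm\beta^{-1}\alpha),$ the formulae \eqref{naboko} are those of \cite[Theorem 6.2]{CKS}. If $\Lambda$ is unbounded, even the Dirichlet operator $A_0$ is not given by a regular $\chi.$ Indeed,
\[
(A_0-z)^{-1}-(L_--z)^{-1}=\tfrac12\,G(z)(M(z)-\I)G(\bar z)^*,\qquad z\in\CC_-,
\]
and $G(z),$ $G(\bar z)$ are injective. A bounded $Z$ would force the closed operator $M(z)$ to be bounded on the dense set $\ran G(\bar z)^*,$ and hence everywhere.

When $T\not\subset A_\cV,$ Proposition \ref{prop:trace}\,(i) shows that $\fX$ does not consist of ordinary constants at all. For the Laplacian with $\cE=L^2(\partial\Omega),$ this is the case for the Kre\u\i n--von Neumann extension, whose domain contains all harmonic functions in $L^2(\Omega).$ It is also the case for the planar mixed problem, whose singular solutions $r^{1/2}\sin(\theta/2)$ have normal derivatives outside $L^2(\partial\Omega).$
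\end{remark}

Variational problems do become regular if one uses the freedom in the choice of $\cE$ offered by Example \ref{ex:forms}.

\begin{corollary}
In Example \ref{ex:forms}, let $P$ be an orthogonal projection in $\cE$ such that $P^\perp\Gamma_0V=\ran P^\perp,$ where $P^\perp=I-P,$ and let $B=PBP$ be bounded. Suppose that $V_P:=\ker(P^\perp\Gamma_0)$ is dense in $\cH$ and that the form
$\mathfrak t(u,v):=\mathfrak a(u,v)-\ip{B\Gamma_0u}{\Gamma_0v}$
is elliptic on $V_P.$ Then the operator associated with $\mathfrak t|_{V_P}$ is $T_\chi,$ where $\chi^\pm=2^{-1/2}\bigl(\I P\pm(B-P^\perp)\bigr),$ and $\chi$ is regular.
\end{corollary}
\begin{proof}
Every continuous antilinear functional on $V$ vanishing on $V_P$ has the form $\ip{\psi_1}{\Gamma_0v}$ with a unique $\psi_1\in\ran P^\perp.$ So, for given $u,$ $f$ and $P\psi,$ it suffices to test \eqref{weak} on $V_P,$ and $P^\perp\psi$ is then determined. The boundary condition of $T_\chi$ is the case $e=0$ of
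\[
P^\perp\Gamma_0u+P\psi+B\Gamma_0u=e,
\]
which proves the first claim. For $f=zu$ and general $e,$ we arrive at the problem
\[
P^\perp\Gamma_0u=P^\perp e,\qquad\mathfrak t(u,v)-z\ip uv=-\ip{Pe}{\Gamma_0v}\quad\forall v\in V_P.
\]
If $-\re z$ is large, it has a unique solution by the Lax--Milgram lemma. This means that $\cE^2=\ran\chi\dotplus\ran\fn_z.$ Since $\chi$ is injective and $\ran\fn_z$ is the kernel of the surjection \eqref{eval}, $\Theta_\chi(z)$ is bijective.
\end{proof}

For instance, let $\Omega\subset\RR^d$ be any open set, $V=H^1(\Omega),$ and let $\mathfrak a$ be the Hermitian part of a uniformly elliptic second-order form with bounded measurable coefficients. Let $\Gamma_0u$ consist of the projection of $u$ onto $H^1(\Omega)\ominus H^1_0(\Omega)$ and the restriction of $(u,\nabla u)$ to the set where the coefficients are not Hermitian. Then \eqref{naboko} describes, in one model, the Dirichlet, Neumann and all mixed problems for this form.

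\section{Application: sharp growth of the symbol for the Laplacian}\label{sec:growth}

Let $\Omega\subset\RR^d,$ $d\ge2,$ be a bounded domain with $C^\infty$ boundary, $\cH=L^2(\Omega),$ $\cE=L^2(\partial\Omega).$ We use the triple of \cite[Section 2]{CKS}: $A_0$ is the Dirichlet realisation of $-\Delta,$ $\Pi$ is the harmonic extension, and $\Lambda=-\partial_n\Pi$ on $H^1(\partial\Omega).$ Then $\Gamma_0u=u|_{\partial\Omega},$ $\Gamma_1u=-\partial_nu,$ $\dom(\tA)=H^2_0(\Omega),$ and $\tA^*$ is the maximal realisation of $-\Delta.$

We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\partial\Omega).$ For $s\ge0,$ the operator $\Pi$ defines an isomorphism of $H^{s-1/2}(\partial\Omega)$ onto the space of harmonic functions in $H^s(\Omega),$ see \cite{LM,Grubb}. By duality, $\Pi^*$ maps $L^2(\Omega)$ onto $H^{1/2}(\partial\Omega).$ Let $P_0$ be the orthogonal projection onto the harmonic functions in $L^2(\Omega).$

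The Robin operators $L_\pm$ have compact resolvents. They have no real eigenvalues: by \eqref{green}, an eigenfunction would lie in $H^2_0(\Omega)$ and extend by zero to a compactly supported solution of the Helmholtz equation in $\RR^d.$ Hence $\tA$ is simple and $\RR\subset\rho(L_\pm).$ The formula
\[
G(z)=\bigl(I+(z\mp\I)(L_\pm-z)^{-1}\bigr)G(\pm\I)
\]
extends $G$ continuously to $\overline{\CC_\pm}.$ For real $\lambda,$ the function $G(\lambda\pm\I0)e$ is the unique solution of $-\Delta v=\lambda v$ with $a_\pm=e.$ It satisfies $\|a_\mp\|=\|e\|$ by \eqref{green}, and it is smooth up to the boundary if $e$ is smooth.

The analytic core of this section is the following estimate.

\begin{lemma}\label{lem:layer}
Let $\lambda\in\RR$ with $|\lambda|$ sufficiently large, and let $v\in C^\infty(\overline\Omega)$ satisfy $-\Delta v=\lambda v.$ Then
\[
\|P_0v\|\le C|\lambda|^{-1/4}m,\qquad m:=\|\Gamma_0v\|+\|\Gamma_1v\|,
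\]
where $C$ depends only on $\Omega.$
\end{lemma}
\begin{proof}
Integration by parts gives $\bigl|\|\nabla v\|^2-\lambda\|v\|^2\bigr|\le m^2,$ which settles the case $\lambda<0.$ Let $\lambda=\hbar^{-2}$ with $\hbar>0$ small.

\emph{Step 1: a rough global bound.} We claim that
\begin{equation}\label{rough}
\|v\|+\hbar\|\nabla v\|\le C\hbar^{-1/2}m.
\end{equation}
(A better bound follows from \cite{HT}, but we do not need it.) Take a ball $\Omega'\supset\overline\Omega.$ For $\varphi\in C_0^\infty(\Omega'),$ the Rellich identity
\[
2\|\nabla\varphi\|^2=-\re\ip{(\Delta+\lambda)\varphi}{2x\cdot\nabla\varphi+d\,\varphi}
\]
and the Poincar\'e inequality give $\|\varphi\|_{H^1}\le C\|(\Delta+\lambda)\varphi\|.$ Since $\lambda\|\varphi\|^2=\|\nabla\varphi\|^2+\ip{(\Delta+\lambda)\varphi}{\varphi},$ we obtain $\|\varphi\|\le C\hbar\|(\Delta+\lambda)\varphi\|.$ By duality, there is $w\in L^2(\Omega')$ with $(\Delta+\lambda)w=v\mathbf 1_\Omega$ and $\|w\|\le C\hbar\|v\|.$ Interior regularity and interpolation yield $\|w\|_{H^j(\Omega)}\le C\hbar^{1-j}\|v\|$ for $j=1,2.$ By Green's formula and the trace inequality,
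\[
\|v\|^2=\ip{v}{(\Delta+\lambda)w}_{L^2(\Omega)}\le Cm\|w\|_{H^1(\Omega)}^{1/2}\|w\|_{H^2(\Omega)}^{1/2}\le C\hbar^{-1/2}m\|v\|,
\]
and \eqref{rough} follows.

\emph{Step 2: the boundary layer.} Put $\Omega_\hbar=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\hbar\}.$ We show that
\begin{equation}\label{layer}
\|v\|_{L^2(\Omega_\hbar)}\le C\hbar^{1/2}m.
\end{equation}
Use normal coordinates $(t,y)\in[0,t_0]\times\partial\Omega,$ with volume element $\varrho\,dt\,dy.$ Then
$-\varrho^{1/2}\Delta\varrho^{-1/2}=-\partial_t^2+\mathcal R(t),$
where $\mathcal R(t)$ is a smooth family of symmetric second-order operators on $\partial\Omega$ with positive definite principal symbols. Fix a smooth cut-off $\zeta(t)$ equal to $1$ near $0$ and to $0$ near $t_0,$ and put
\[
U=\zeta\varrho^{1/2}v,\qquad\cP=-\hbar^2\partial_t^2+\hbar^2\mathcal R(t)-1.
\]
Below, $\|U\|$ is the norm in $L^2((0,t_0);\cE)$ and $\|U(t)\|$ the norm in $\cE.$ By \eqref{rough},
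\[
\|\cP U\|+\hbar\|U\|\le C\hbar^{1/2}m,\qquad\|U(0)\|+\|U'(0)\|\le Cm.
\]
By ellipticity, there is $c_0$ such that, for all $t$ and all small $\hbar,$
\begin{equation}\label{elliptic}
\ip{(\hbar^2\mathcal R(t)-1)e}{e}\ge\|e\|^2
\end{equation}
whenever $e$ is smooth and lies in the spectral subspace of $-\hbar^2\Delta_{\partial\Omega}$ for $[c_0,\infty).$ Choose $q\in C_0^\infty(\RR)$ equal to $1$ on $[0,c_0],$ and split
\[
U=U_1+U_2,\qquad U_1=q(-\hbar^2\Delta_{\partial\Omega})U.
\]
The operator $q(-\hbar^2\Delta_{\partial\Omega})$ is a semiclassical pseudodifferential operator of order $-\infty.$ Its commutator with $\hbar^2\mathcal R(t)$ therefore has norm $O(\hbar)$ in $\cE,$ uniformly in $t,$ see \cite[Chapter 14]{Zworski}. Hence
\[
\|\cP U_j\|\le C\hbar^{1/2}m,\qquad\|U_j(0)\|+\|U_j'(0)\|\le Cm,\qquad j=1,2.
\]
Integrating by parts in $t$ and using \eqref{elliptic}, we find
\[
\|U_2\|^2\le\|\cP U_2\|\,\|U_2\|+\hbar^2\|U_2'(0)\|\,\|U_2(0)\|,
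\]
so $\|U_2\|\le C\hbar^{1/2}m.$ Since $q$ has compact support, $\|\hbar^2\mathcal R(t)U_1(t)\|\le C\|U_1(t)\|,$ and thus
$\hbar^2\|U_1''(t)\|\le C\|U_1(t)\|+\|\cP U_1(t)\|.$
Gronwall's inequality in the variable $t/\hbar\in[0,1]$ gives
\[
\sup_{0\le t\le\hbar}\|U_1(t)\|\le C\Bigl(\|U_1(0)\|+\hbar\|U_1'(0)\|+\hbar^{-1}\int_0^\hbar\|\cP U_1(t)\|\,dt\Bigr)\le Cm.
\]
The bounds for $U_1$ and $U_2$ imply \eqref{layer}.

\emph{Step 3.} Take $\eta\in C_0^\infty(\Omega)$ with $\eta=0$ in $\Omega_{\hbar/3},$ $\eta=1$ in $\Omega\setminus\Omega_{2\hbar/3},$ and $|\nabla^j\eta|\le C\hbar^{-j}$ for $j\le2.$ Then $P_0\Delta(\eta v)=0,$ and
\[
v+\hbar^2\Delta(\eta v)=(1-\eta)v+\hbar^2(2\nabla\eta\cdot\nabla v+v\Delta\eta).
\]
By the Caccioppoli inequality, the norm of the right-hand side is at most $C\|v\|_{L^2(\Omega_\hbar)}.$ It remains to use \eqref{layer}.
\end{proof}

\begin{theorem}\label{thm:growth}
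{\rm(i)} Let $0\le s\le3/2,$ and let $T$ be a closed extension with $\dom(T)\subset H^s(\Omega).$ Then
\[
\|\Theta(z)\|_{\fX\to\cE}\le C(1+|z|)^{3/4-s/2},\qquad z\in\CC\setminus\RR.
\]
For $s=0$ this holds for all closed extensions, with $C$ depending only on $\Omega.$

{\rm(ii)} For every $\Omega$ as above and every $s\in[0,3/2),$ there is a positive self-adjoint extension $T$ with $\dom(T)\subset H^s(\Omega)$ such that
\[
\limsup_{|z|\to\infty}\,|z|^{s/2-3/4}\,\|\Theta(z)\|_{\fX\to\cE}>0.
\]
\end{theorem}
\begin{proof}
(i) For $\phi\in H^{-1/2}(\partial\Omega)$ put
\[
F(z)\phi:=\tau(\Pi\phi,0)[z]=-(2\pi)^{-1/2}z\,G(\bar z)^*\Pi\phi.
\]
Lemma \ref{lem:layer}, the density of smooth functions in $\cE$ and the continuity of $G$ give $\|P_0G(\lambda\mp\I0)\|\le C(1+|\lambda|)^{-1/4}$ for all real $\lambda.$ Therefore the estimate
\begin{equation}\label{F0}
\|F(z)\phi\|\le C(1+|z|)^{3/4}\|\phi\|_{-1/2}
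\end{equation}
holds for $z=\lambda\pm\I0.$ Since $\tau(\Pi\phi,0)\in K_{-1},$ the function $(z\pm\I)^{-3/4}F(z)\phi$ belongs to $(z\pm\I)H^2_\pm.$ It is thus the Poisson integral of its boundary values, and \eqref{F0} holds for all non-real $z.$

If $\phi\in H^1(\partial\Omega)$ and $f\in\cH,$ then $\tau(\Pi\phi,0)$ and $\tau(A_0^{-1}f,f)$ are ordinary constants. By \eqref{eval},
\begin{equation}\label{F1}
\|F(z)\phi\|\le C\|\phi\|_1,\qquad\|\tau(A_0^{-1}f,f)[z]\|\le C\|f\|.
\end{equation}
Interpolating between \eqref{F0} and \eqref{F1}, we obtain
$\|F(z)\phi\|\le C(1+|z|)^{3/4-s/2}\|\phi\|_{s-1/2}.$

Now let $(u,f)\in T.$ By the closed graph theorem, $\|u\|_{H^s(\Omega)}\le C(\|u\|+\|f\|).$ Hence $u=A_0^{-1}f+\Pi\phi$ with $\|\phi\|_{s-1/2}\le C(\|u\|+\|f\|),$ and
\begin{equation}\label{split}
\Theta(z)\tau(u,f)=\tau(A_0^{-1}f,f)[z]+F(z)\phi.
\end{equation}
As $\fX$ carries the quotient norm of $T/\tA,$ the claim follows.

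(ii) Let $E=(I-\Delta_{\partial\Omega})^{1/2},$ and define $T$ by
\[
T^{-1}=A_0^{-1}+\Pi E^{1-s}\Pi^*.
\]
The right-hand side is bounded, positive and injective, has range in $H^s(\Omega),$ and is a right inverse of $-\Delta.$ So $T$ is a positive self-adjoint restriction of $\tA^*,$ and hence an extension.

Suppose that $\|\Theta(z)\|=o(|z|^{3/4-s/2}).$ Every $\phi\in H^{s-1/2}(\partial\Omega)$ equals $E^{1-s}\Pi^*f$ for some $f$ with $\|f\|\le C\|\phi\|_{s-1/2}.$ Since $s<3/2,$ it follows from \eqref{F1} and \eqref{split} that the norm of $F(\lambda+\I0):H^{s-1/2}(\partial\Omega)\to\cE$ is $o(\lambda^{3/4-s/2})$ as $\lambda\to+\infty.$

Let $v_j$ be an orthonormal basis of Neumann eigenfunctions, with eigenvalues $\lambda_j$ and traces $\phi_j=\Gamma_0v_j.$ Then $v_j=-\I\,2^{-1/2}G(\lambda_j-\I0)\phi_j.$ Consequently, for $\lambda_j>0,$
\begin{equation}\label{small}
|\ip{\Pi\phi}{v_j}|=\frac{\sqrt\pi}{\lambda_j}\,|\ip{F(\lambda_j+\I0)\phi}{\phi_j}|\le\varepsilon_j\lambda_j^{-1/4-s/2}\|\phi\|_{s-1/2}\|\phi_j\|,\qquad\varepsilon_j\to0.
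\end{equation}
The Neumann heat kernel satisfies $\sum_j{\rm e}^{-t\lambda_j}|v_j(x)|^2\le Ct^{-d/2}$ for $x\in\overline\Omega$ and $0<t\le1,$ see \cite[Section 2.4]{Davies}. Therefore
\begin{equation}\label{heat}
\sum_{\lambda_j\le r^2}\|\phi_j\|^2\le Cr^d,\qquad r\ge1.
\end{equation}

For large $r,$ let $\mathcal M_r$ be the image under $\Pi$ of the spectral subspace of $E$ for $[0,cr],$ and let $P_r$ be the orthogonal projection onto $\mathcal M_r.$ For $u=\Pi\phi\in\mathcal M_r$ and $\sigma\in\{s,1\},$
\[
\|\phi\|_{\sigma-1/2}\le(cr)^\sigma\|\phi\|_{-1/2}\le C(cr)^\sigma\|u\|.
\]
Using $\sigma=1,$ fix $c>0$ so small that $\|\nabla u\|\le r\|u\|/2$ on $\mathcal M_r.$ Then $\sum_{\lambda_j\le r^2}|\ip u{v_j}|^2\ge\frac34\|u\|^2.$ Summing over an orthonormal basis of $\mathcal M_r$ and applying Weyl's law on $\partial\Omega,$ we get
\begin{equation}\label{lower}
\sum_{\lambda_j\le r^2}\|P_rv_j\|^2\ge\tfrac34\dim\mathcal M_r\ge c'r^{d-1},\qquad c'>0.
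\end{equation}

On the other hand, fix $\delta\in(0,1).$ For all but finitely many $j,$ Lemma \ref{lem:layer} gives
$\|P_rv_j\|^2\le\|P_0v_j\|^2\le C\lambda_j^{-1/2}\|\phi_j\|^2.$
By \eqref{heat} and dyadic summation, the terms with $\lambda_j\le\delta^2r^2$ contribute at most $C+C(\delta r)^{d-1}$ to \eqref{lower}. For the remaining terms, \eqref{small} and the case $\sigma=s$ give
\[
\|P_rv_j\|^2\le C\varepsilon_j^2(\delta r)^{-1-2s}r^{2s}\|\phi_j\|^2,
\]
so by \eqref{heat} their sum is $o(r^{d-1})$ as $r\to\infty.$ For small $\delta$ this contradicts \eqref{lower}.
\end{proof}

\begin{remark}
At $s=3/2$ the symbol is bounded, as in \cite{CKS}. The exponent $0$ is optimal too, since the symbol of $L_-$ is a non-zero constant in $\CC_-.$ The smoothness of $\partial\Omega$ is used only in this section; we do not know whether the same exponents hold for Lipschitz domains.
\end{remark}

\end{document}
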